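\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\hf}{\frac12}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\dx}{d^\times\xi}
\newcommand{\sn}{\mathsf n}
\newcommand{\sa}{\mathsf a}
\newcommand{\sk}{\mathsf k}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\F}[5]{\,{}_{#1}F_{#2}\left(\genfrac{.}{.}{0pt}{}{#3}{#4}\ ;#5\right)}
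\numberwithin{equation}{section}

\begin{document}
\title[Racah coefficients for arbitrary representations]{Racah coefficients for arbitrary irreducible unitary representations of $\su(1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Racah coefficients for $\su(1,1)$ are known to be Wilson functions or Wilson polynomials when at least two of the three representations are discrete series. We remove this hypothesis and compute the Racah coefficients for any three nontrivial irreducible $*$-representations. Apart from an elementary case, which comes from non-tempered constituents, they are given by a Barnes integral built from four explicit matrices of size at most $2\times2$. This integral is a combination of two Wilson functions. As an application we obtain a unitary Wilson function transform with a $4\times4$ matrix kernel.
\end{abstract}
\maketitle

\section{Introduction}
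The subject of this paper is the recoupling problem for the Lie algebra $\su(1,1)$, or equivalently for the universal cover of $\mathrm{SU}(1,1)$. A tensor product $\pi_1\otimes\pi_2\otimes\pi_3$ of irreducible unitary representations can be decomposed by starting with $\pi_1\otimes\pi_2$, or by starting with $\pi_2\otimes\pi_3$. The Racah coefficients, or $6j$-symbols, relate the two decompositions. We determine them for every choice of nontrivial $\pi_1,\pi_2,\pi_3$.

For three positive discrete series the answer is classical and is given by Racah polynomials, see \cite{VK}. Groenevelt \cite{Gr06} treated products in which at least two factors are discrete series. He found Wilson polynomials and Wilson functions, and this explained the two Wilson function transforms of \cite{Gr03}. Products containing two principal series were left aside in \cite{Gr06}, because their constituents can have multiplicity two.

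Racah coefficients for principal series have since been computed for several linear groups. For $\mathrm{SL}(2,\C)$ this was done by Ismagilov \cite{Is} and by Derkachov and Spiridonov \cite{DS}. Derkachev and Ivanov \cite{DI} obtained a Mellin--Barnes integral for the principal series of $\mathrm{SL}(2,\R)$. Venkatesh and Wang \cite{VW} studied the $6j$-symbol for $\mathrm{SO}_3$ over any local field. For $\mathrm{PGL}(2,\R)$ they express it by ${}_4F_3$-series. They also indicate how their formulas extend beyond the principal series, and they discuss the associated unitary transform. For these real groups the weights lie in $\hf\Z$, and for $\mathrm{PGL}(2,\R)$ the symbol is a scalar.

Our main result, Theorem \ref{thm:main}, covers the whole nontrivial unitary dual of $\su(1,1)$. The weights may lie in any coset of $\Z$, discrete series may have any label $k>0$, and complementary series are allowed. All constituents are included, whether continuous or discrete, tempered or not. To each representation we attach a matrix $J(s)$ of size at most $2\times2$, with entries made of $\Ga$-functions and sines. For tempered constituents the Racah coefficients are governed by the integral
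\[
\frac1{\pi i}\int J^X_{ab}(-s-\ka)\,J^{X'}_{bd}(s+\ka+\la-1)\,J^{Y'}_{dc}(-s-\la)\,J^Y_{ca}(s)\,ds .
\]
Here $X,Y,Y',X'$ are four of the six representations involved, $\ka$ and $\la$ label the other two, and the signs $a,b,c,d$ are multiplicity indices. This is the counterpart of the Mellin--Barnes integrals in \cite{DI,VW}, with matrices in place of scalar gamma factors. We show that two Wilson functions always suffice to evaluate it.

The formula is written in terms of the coordinates of the Clebsch-Gordan coefficients in an explicit basis, so it applies to any normalization. At special parameter values its terms have poles that cancel, and it must then be read by continuity. We write out the spectral measures only when $\pi_1$ and $\pi_3$ are principal series. The quantum algebra, which is also studied in \cite{Gr06}, is not considered.

As in \cite{Gr06}, the starting point is a sum of products of three Clebsch-Gordan coefficients. To evaluate it we borrow three tools from the theory of automorphic forms \cite{JL,Ja}: the Kirillov model, the local functional equation and the Rankin--Selberg integral.

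The paper is organized as follows. Section \ref{sec:rep} introduces the representations and the matrices $J$. In section \ref{sec:CG} Clebsch-Gordan coefficients are written as integrals of Whittaker functions. Section \ref{sec:sum} evaluates the basic sum, first as a Barnes integral and then by Wilson functions. The Racah coefficients are determined in section \ref{sec:Racah}, and section \ref{sec:transform} contains the matrix-valued Wilson function transform.

We write $\Ga(a\pm b)=\Ga(a+b)\Ga(a-b)$ and $\dx=d\xi/|\xi|$. The two half-lines are $\R_+$ and $\R_-$, with indicator functions $\chi_+$ and $\chi_-$.

\section{Representations of $\su(1,1)$ and Whittaker functions}\label{sec:rep}
\subsection{The Lie algebra $\su(1,1)$}
The generators satisfy $[H,E]=2E$, $[H,F]=-2F$, $[E,F]=H$, $H^*=H$ and $E^*=-F$. The Casimir element is $\Om=-\frac14(H^2+2H+4FE)$. By a \emph{representation} we mean a nontrivial irreducible $*$-representation. It has a label $k$ and a set of weights $I\subset\eps+\Z$, with $\eps\in\R$, from the following list (see \cite{VK}):
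\begin{itemize}
\item positive and negative discrete series: $k>0$ and $I=\pm(k+\Z_{\geq0})$;
\item principal series: $k\in\hf+i\R_{\geq0}$ and $I=\eps+\Z$, where $\eps\notin\hf+\Z$ if $k=\hf$;
\item complementary series: $\operatorname{dist}(\eps,\Z)<k<\hf$ and $I=\eps+\Z$.
\end{itemize}
On an orthonormal basis $\{e_m\}_{m\in I}$ the action is
\[
He_m=2me_m,\quad Ee_m=\al_me_{m+1},\quad Fe_m=-\al_{m-1}e_{m-1},\qquad \al_m=\sqrt{(m+k)(m+1-k)},
\]
and $\Om$ acts as $k(1-k)$. We fix a representative $\eps$ of the coset, and we indicate the representation by a subscript or superscript when needed.

Put $\de=\Re k$. A representation is \emph{tempered} if $\de\geq\hf$. Principal and complementary series are called \emph{continuous}. The \emph{exponents} are $k$ and $1-k$ for a continuous representation, and only $k$ for a discrete series. The set of \emph{ends} $\partial X\subset\{+,-\}$ of a representation $X$ consists of the directions in which $I_X$ is unbounded. The dual $X^\vee$ has the same label, and its weights are $-I_X$. The automorphism $H\mapsto-H$, $E\leftrightarrow F$ interchanges the ends, so in symmetric arguments we treat only one sign.

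\subsection{The Kirillov model}
Let $g(s)=\Ga(k+s)\Ga(1-k+s)$ and let $W$ be the Whittaker function. For $m\in I$ define the real function
\[
w_m(\xi)=\begin{cases}
g(m)^{-1/2}\,W_{m,k-\hf}(2\xi),&\xi>0,\\
(-1)^{m-\eps}g(-m)^{-1/2}\,W_{-m,k-\hf}(-2\xi),&\xi<0,
\end{cases}
\]
where $g^{-1/2}=0$ at a pole of $g$. The $w_m$ form an orthonormal basis of $L^2(\bigcup_{a\in\partial X}\R_a,\dx)$. This is the spectral resolution of a parabolic element, see \cite{GrL,VK}. The functions $w_m$ decay exponentially at infinity. At $0$ they have expansions in powers $|\xi|^{e+j}$, where $e$ is an exponent and $j\in\Z_{\geq0}$, with logarithms for the principal series with $k=\hf$.

With $D=\xi\frac{d}{d\xi}$, the contiguous relations for $W$ read
\[
\al_mw_{m+1}=(\xi-m-D)w_m,\qquad \al_{m-1}w_{m-1}=(\xi-m+D)w_m .
\]
So under the identification $e_m=w_m$ we have $\xi=\hf(H+E-F)$ and $D=-\hf(E+F)$.

Put $\sn(x)=e^{ix\xi}$, $\sa(y)f(\xi)=f(y\xi)$, $\sk(\theta)=e^{i\theta H/2}$ and $Rw_m=(-1)^{m-\eps}w_m$. For $0<\theta<2\pi$ the Bruhat decomposition gives
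\begin{equation}\label{eq:Bruhat}
\sk(\theta)=e^{i\pi\eps}\,\sn(x)\,\sa(y)\,R\,\sn(x),\qquad x=-\cot\tfrac\theta2,\quad y=1+x^2 .
\end{equation}
This is checked with $2\times2$ matrices, and it lifts to the universal cover because it holds at $\theta=\pi$.

We need the action of $R$ on the Mellin transforms $Z_a(s;f)=\int_{\R_a}f(\xi)|\xi|^s\dx$. For $a,b\in\partial X$ define
\begin{gather*}
J_{ab}(s)=\pi^{-1}g(s)M_{ab}(s),\\
M_{aa}(s)=\sin\pi(a\eps-s),\qquad M_{+-}=M_{-+}=\sqrt{\sin\pi(k+\eps)\sin\pi(k-\eps)} .
\end{gather*}
For a discrete series $J(s)$ is the scalar $\pm\Ga(k+s)/\Ga(k-s)$. In all cases $J$ is holomorphic for $\Re s>-\de$, and $J(s)=O(|s|^{2\Re s})$ at infinity in vertical strips. Moreover $J(s)J(-s)=1$ and $J(s)^*=J(\bar s)$, so $J$ is unitary on $i\R$.

\begin{lem}\label{lem:fe}
For $f$ in the representation space and almost all $s\in i\R$,
\[
Z_a(s;Rf)=\sum_{b\in\partial X}J_{ab}(s)Z_b(-s;f).
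\]
\end{lem}
\begin{proof}
By \cite[7.621.3]{GR} and Pfaff's transformation,
\[
z_\mu(s):=\int_0^\infty W_{\mu,k-\hf}(2\xi)\xi^s\dx=\frac{2^{-s}g(s)}{\Ga(1-\mu+s)}\F21{k+s,\,1-k+s}{1-\mu+s}{\hf}.
\]
The connection formula between the arguments $z$ and $1-z$, followed by Euler's transformation \cite[15.8.4, 15.8.1]{DLMF}, gives
\[
z_\mu(s)=g(s)\Big(\frac{\sin\pi(\mu-s)}{\pi}\,z_\mu(-s)+\frac{z_{-\mu}(-s)}{g(-\mu)}\Big).
\]
Take $\mu=\pm m$ and use $g(\mu)g(-\mu)\sin\pi(k+\mu)\sin\pi(k-\mu)=\pi^2$. This proves the lemma for $f=w_m$. Both sides depend continuously on $f$ in $L^2$.
\end{proof}

\section{Clebsch-Gordan coefficients}\label{sec:CG}
\subsection{Tensor operators}
Let $X,Y$ be representations. We regard an array $t(m,n)$, $m\in I_X$, $n\in I_Y$, as the formal map $e_m\mapsto\sum_nt(m,n)e_n$. Its restriction to the diagonal $n-m=l$ is denoted by $t_l$. We call $t$ a \emph{tensor operator of type} $\ka\in\C$ if $[\xi,t]=0$ and $[D,t]=-\ka t$. Equivalently,
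\begin{equation}\label{eq:tensor}
[E,t_{l-1}]=(\ka-l)t_l,\qquad [F,t_{l+1}]=(\ka+l)t_l,
\end{equation}
which written out is
\begin{align*}
\al^Y_{n-1}t(m,n-1)-\al^X_mt(m+1,n)&=(\ka-n+m)\,t(m,n),\\
\al^X_{m-1}t(m-1,n)-\al^Y_nt(m,n+1)&=(\ka+n-m)\,t(m,n).
\end{align*}
The transposed array is a tensor operator of the same type from $Y$ to $X$. Each diagonal $f(m)=t(m,n)$, $n=m+l$, satisfies
\begin{equation}\label{eq:Jacobi}
\begin{split}
-\al^X_m\al^Y_nf(m+1)&-\al^X_{m-1}\al^Y_{n-1}f(m-1)\\
&+\big((\al^X_{m-1})^2+(\al^Y_n)^2-l(l+1)\big)f(m)=\ka(1-\ka)f(m).
\end{split}
\end{equation}
The Jacobi operator on the left is $\Om$ on the weight space $l$ of $X^\vee\otimes Y$.

\begin{lem}\label{lem:growth}
Let $t$ be a tensor operator of type $\ka$ and let $\eta>0$.
\begin{itemize}
\item[(i)] For fixed $l$ we have $t(m,m+l)=O(|m|^{\max(-\Re\ka,\,\Re\ka-1)+\eta})$. For real $\ka<\hf$, equation \eqref{eq:Jacobi} has, near each end, solutions asymptotic to $|m|^{-\ka}$ and to $|m|^{\ka-1}$.
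\item[(ii)] For fixed $m$ we have $t(m,n)=O(|n|^{\Re\ka-\hf-\de_X+\eta})$.
\end{itemize}
The bounds are locally uniform if $t$ depends holomorphically on $\ka$.
\end{lem}
\begin{proof}
A row $f(n)=t(m,n)$ satisfies, with $l=n-m$,
\begin{multline*}
\al^Y_n(l+1-\ka)f(n+1)+\al^Y_{n-1}(l-1+\ka)f(n-1)\\
+\big((\al^Y_n)^2-(\al^X_m)^2+(l-\ka)(l-1+\ka)\big)f(n)=0.
\end{multline*}
For $n\to+\infty$ we remove an alternating sign from $f$. Let $j$ be the running index in this recurrence or in \eqref{eq:Jacobi}. In both cases the vector $\big(f(j),j(f(j+1)-f(j))\big)$ satisfies a first order system with transition matrix $1+N/j+O(j^{-2})$. The eigenvalues of $N$ are $-\ka$ and $\ka-1$ for a diagonal, and $\ka-1\pm(k_X-\hf)$ for a row. This gives the bound in (i), and (ii) for continuous $X$. The asymptotic solutions come from the discrete Levinson theorem \cite{BL}.

If $X$ has lowest weight $k$, then
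\begin{equation}\label{eq:first}
\al^Y_n\,t(k,n+1)=-(\ka+n-k)\,t(k,n),
\end{equation}
so $t(k,n)=O(|n|^{\Re\ka-\hf-k})$. By induction, the first relation in \eqref{eq:tensor} shows that for large $|n|$ every other row is this row times a rational function of $n$ that is bounded at infinity.
\end{proof}

\subsection{Clebsch-Gordan coefficients as integrals}
For $a\in\partial X\cap\partial Y$ consider the Rankin--Selberg integral
\[
V^a_\ka(m,n)=\int_{\R_a}w^X_m(\xi)\,w^Y_n(\xi)\,|\xi|^{-\ka}\,\dx,\qquad \Re\ka<\de_X+\de_Y .
\]
It extends meromorphically in $\ka$. The poles have order at most three and lie at points $e+e'+j$, where $e,e'$ are exponents of $X,Y$ and $j\in\Z_{\geq0}$. Integration by parts shows that $V^a_\ka$ is a tensor operator of type $\ka$.

The $V^a_\ka$ are linearly independent wherever they are holomorphic. Indeed, suppose that $\sum x_aV^a_\ka=0$. Since $\xi^Nw^X_m$ is a finite combination of basis vectors, the function $\sum x_a\chi_a|\xi|^{-\ka}\xi^Nw^X_m$ is orthogonal to all $w^Y_n$. For large $N$ it is square integrable, so it vanishes.

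A \emph{vertex} is an invariant trilinear form on the span of the weight vectors of $Z\otimes X\otimes Y^\vee$, or equivalently an intertwiner $T:Z\otimes X\to Y$. The three factors of the form are its \emph{legs}. A leg is \emph{dominant} if the other two are discrete series of the same sign. The product of two positive discrete series with labels $k,k'$ is the direct sum of those with labels $k+k'+j$, $j\geq0$. Hence a dominant leg of a nonzero vertex is a discrete series of the opposite sign, and its $\de$ is at least the sum of the other two. Note that $Z$ is dominant precisely when $\partial X\cap\partial Y=\emptyset$.

For $\ka\in\{k_Z,1-k_Z\}$ rescale the basis of $Z$ to a basis $e^\ka_l$ with
\[
Ee^\ka_l=(\ka-l-1)e^\ka_{l+1},\qquad Fe^\ka_l=(\ka+l-1)e^\ka_{l-1},
\]
whenever both weights lie in $I_Z$. Then $\|e^\ka_l\|\asymp|l|^{\Re\ka-\hf}$. The bases $e^\ka_l$ of $Z$ and $e^{1-\ka}_{-l}$ of $Z^\vee$ can be, and will be, taken dual to each other. Writing $T(e^\ka_l\otimes e_m)=t(m,m+l)e_{m+l}$, we get diagonals $t_l$, $l\in I_Z$, that satisfy \eqref{eq:tensor} within $I_Z$. If $Z$ is a discrete series and $\ka=k_Z$, their extension by zero is a tensor operator.

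\begin{prop}\label{prop:coord}
Let $T:Z\otimes X\to Y$ be a nonzero vertex in which $Z$ is not dominant. Let $\ka_0\in\{k_Z,1-k_Z\}$, and let $t_l$ be the corresponding diagonals. There are meromorphic functions $x_a$ such that
\[
t^\ka=\sum_{a\in\partial X\cap\partial Y}x_a(\ka)V^a_\ka
\]
is holomorphic at $\ka_0$, and $t^{\ka_0}_l=t_l$ for $l\in I_Z$.

Suppose moreover that $Z$ is a discrete series, that $\ka_0=k_Z$, and that either $2k_Z\notin\Z$ or one of $X,Y$ is a discrete series. Then $t^{\ka_0}_l=0$ for $l\notin I_Z$.
\end{prop}
\begin{proof}
Fix $l_0\in I_Z$, and take it extremal if $Z$ is a discrete series. On this diagonal \eqref{eq:Jacobi} is a recurrence on a line or a half-line, according as $X$ and $Y$ have two common ends or one. A solution is determined by two consecutive values, or by its boundary value, respectively. Keep these values of $t_{l_0}$ fixed and let $\ka$ vary. This gives a solution $t^\ka_{l_0}$ whose entries are polynomials in $\ka$. Define $t^\ka_l$ for $l>l_0$ by the first relation in \eqref{eq:tensor}, and for $l<l_0$ by the second. Because of the Casimir equation \eqref{eq:Jacobi}, $t^\ka$ is a tensor operator.

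For generic $\ka$ a tensor operator is determined by one diagonal. So the $V^a_\ka$ form a basis, and the $x_a(\ka)$ are found by Cramer's rule from the one or two fixed values.

If $Z$ is continuous, none of the denominators $\ka\mp l$ vanishes at $\ka_0$. Let $Z$ have lowest weight $k$. A denominator can then vanish only at $l=k-1$ if $\ka_0=1-k$, and only at $l=-k$ if $\ka_0=k$. In both cases the numerator vanishes at $\ka_0$, because $[F,t_k]=0$. So $t^\ka$ is holomorphic at $\ka_0$.

If $\ka_0=k$ and $2k\notin\Z$, no denominator vanishes, and $[F,t_k]=0$ gives $t^{\ka_0}_l=0$ for $l<k$. If $X$ is a discrete series, a tensor operator is determined by its extremal row, and \eqref{eq:first} has at most a one-dimensional space of solutions. So $t^{\ka_0}$ equals the extension of $t$ by zero. The case of a discrete series $Y$ follows by transposition.
\end{proof}

We call the $x_a$ the \emph{coordinates} of $T$ at $\ka_0$. If the $V^a_\ka$ are holomorphic at $\ka_0$, then so are the $x_a$, by linear independence.

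At most one leg of a nonzero vertex is dominant. So Proposition \ref{prop:coord} and Lemma \ref{lem:growth}(ii) give the following estimate. If the weight on a leg $X$ is fixed, the entries of a vertex in orthonormal bases satisfy
\begin{equation}\label{eq:decay}
T=O(|n|^{-\de_X+\eta}),
\end{equation}
where $n$ is the weight on one of the other legs.

\subsection{Decomposition of $2$-fold tensor products}
By Lemma \ref{lem:growth}(i) the operator \eqref{eq:Jacobi} is in the limit point case at each end, so it is essentially self-adjoint. Its spectral resolution decomposes a $2$-fold tensor product. The result is a measure $dC$ on a family of vertices $e_m\otimes e_n\mapsto C(m,n)e_{m+n}$, the \emph{Clebsch-Gordan coefficients}, with
\begin{equation}\label{eq:complete}
\int C(m,p-m)\,\overline{C(m',p-m')}\,dC=\de_{mm'} .
\end{equation}
Such decompositions are studied in \cite{Pu,Re,GKR,TO}. We need only two facts, and we prove them in the generality required here.

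\begin{prop}\label{prop:nontemp}
Almost all constituents of $X\otimes Y$ are tempered, with one exception. If $\de_X+\de_Y<\hf$, there is a single non-tempered constituent $Z$. It is a direct summand of multiplicity one, its label is $k_Z=k_X+k_Y$, and it is embedded by
\begin{equation}\label{eq:embed}
e^{k_Z}_l\mapsto\sum_{m+n=l}e^{k_X}_m\otimes e^{k_Y}_n .
\end{equation}
\end{prop}
\begin{proof}
The map \eqref{eq:embed} intertwines by direct computation. The sum converges in norm for $k_X+k_Y<\hf$, since the squared norms of its terms are $O(|m|^{2k_X+2k_Y-2})$. For the converse we work in $X^\vee\otimes Y$.

For real $\ka<\hf$, equation \eqref{eq:Jacobi} has solutions that are positive near the ends. So $\Om\geq\ka(1-\ka)$ on vectors supported near the ends, and the spectrum below $\frac14$ is discrete. Hence a non-tempered constituent, with label $k<\hf$, is a direct summand. It gives a nonzero tensor operator $t$ of type $k$ with square summable diagonals, and these are $O(|m|^{k-1})$.

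The array $\xi t$ is a tensor operator of type $k-1$ with diagonals $O(|m|^k)$. Since $k<1-k$, Lemma \ref{lem:growth}(i) shows that these diagonals are in fact $O(|m|^{k-2})$. So they are square summable solutions for the negative eigenvalue $(k-1)(2-k)$. On a weight space with $|l|\leq\hf$ we have
\[
\Om=E^*E-l(l+1)=F^*F-l(l-1)\geq0 .
\]
So $\xi t$ vanishes on that diagonal, and then on all diagonals by \eqref{eq:tensor}.

Thus $\xi t=t\xi=0$, and $t$ is a linear form on $(X/\xi X)\otimes(Y/\xi Y)$ on which $D\otimes1+1\otimes D$ has eigenvalue $k$. The space $X/\xi X$ has dimension $|\partial X|$. By the expansion of $w_m$ at $0$, the eigenvalues of $D$ on it are the exponents of $X$. The only sum of an exponent of $X$ and an exponent of $Y$ that can be smaller than $\hf$ is $k_X+k_Y$, and in that case it is a simple eigenvalue.
\end{proof}

From now on all constituents are either tempered or the summand of Proposition \ref{prop:nontemp}.

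Let $\cT_\eps$ consist of the principal series, and the discrete series with $k>\hf$, whose weights lie in $\eps+\Z$. Its Plancherel measure $\mu_\eps$ has mass $k-\hf$ at a discrete series. On the principal series $k=\hf+iu$ it is
\[
d\mu_\eps=\frac{u\sinh2\pi u}{\cosh2\pi u+\cos2\pi\eps}\,du .
\]

\begin{prop}\label{prop:princ}
Let $Z$ be a principal series, let $\ka\in\{k_Z,1-k_Z\}$ and $\|e^\ka_l\|=1$, and let $X$ be arbitrary. Put $\eps=\eps_X+\eps_Z$. Then
\[
e^\ka_l\otimes e_m\mapsto\big(V^a_\ka(m,m+l)\,e_{m+l}\big)_{\si,a}
\]
extends to a unitary intertwiner from $Z\otimes X$ onto $\int^\oplus_{\cT_\eps}\C^{\partial X\cap\partial\si}\otimes\si\,d\mu_\eps(\si)$.
\end{prop}
\begin{proof}
The map $e^\ka_{p-m}\otimes e_m\mapsto|\xi|^{\hf-\ka}w^X_m$ is unitary from the weight space $p$ onto the Kirillov model of $X$. On each half-line we apply the eigenfunction expansion of the Morse operator $-D^2+\xi^2-2p\xi$, see \cite{Wi,Zh}. It states that
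\[
f\mapsto\int_{\R_a}f\,w^\si_p\,|\xi|^{-\hf}\dx
\]
is unitary from $L^2(\R_a,\dx)$ onto $L^2(\{\si\in\cT_\eps: a\in\partial\si,\ p\in I_\si\},\mu_\eps)$. The composition is the stated map.
\end{proof}

\section{A summation formula}\label{sec:sum}
\subsection{The Barnes integral}
Let $X,Y,Y',X'$ be representations with
\begin{equation}\label{eq:eps}
\eps_Y-\eps_X=\eps_{Y'}-\eps_{X'} .
\end{equation}
For $a\in\partial X\cap\partial Y$, $b\in\partial X\cap\partial X'$, $c\in\partial Y\cap\partial Y'$ and $d\in\partial Y'\cap\partial X'$ define
\begin{equation}\label{eq:W}
\cW_{abcd}(\ka,\la)=\frac1{\pi i}\int J^X_{ab}(-s-\ka)\,J^{X'}_{bd}(s+\ka+\la-1)\,J^{Y'}_{dc}(-s-\la)\,J^Y_{ca}(s)\,ds .
\end{equation}
The contour runs upwards and is vertical at infinity. The poles of the factors $J^Y,J^{X'}$ lie to its left, and those of $J^X,J^{Y'}$ to its right. The integrand is $O(|s|^{-2})$, and $\cW$ is meromorphic in $(\ka,\la)$.

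\begin{thm}\label{thm:sum}
Let $X,X'$ be tempered, let $p\in I_X$ and $r\in I_{X'}$, and put $l=r-p$. For $1-\de_X-\de_{X'}<\Re\la<\de_X+\de_{X'}$ we have, as meromorphic functions of $(\ka,\la)$,
\begin{equation}\label{eq:sum}
\sum_mV^a_\ka(p,m)\,V^c_\la(m,m+l)\,V^d_{1-\ka}(m+l,r)=\sum_b\cW_{abcd}(\ka,\la)\,V^b_\la(p,r).
\end{equation}
The tensor operators on the left go from $X$ to $Y$, from $Y$ to $Y'$, and from $Y'$ to $X'$. The one on the right goes from $X$ to $X'$.
\end{thm}
\begin{proof}
Let $S$ be the left hand side with $1-\ka$ replaced by an independent parameter $\ka'$. We first compute $S$ in a range where all operators are bounded, and then move to $\ka+\ka'=1$.

\emph{Step 1.} Let $\Re\la=0$ and $\frac14<\Re\ka,\Re\ka'<\hf$. The functions $f=\chi_a|\xi|^{-\ka}w^X_p$ and $f'=\chi_d|\xi|^{-\ka'}w^{X'}_r$ lie in the Kirillov models of $Y$ and $Y'$. The bilinear form $Q(f,f')=\int_{\R_c}ff'|\xi|^{-\la}\dx$ is bounded. Expanding $f$ and $f'$ in weight vectors gives
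\[
S=\frac1{2\pi}\int_0^{2\pi}e^{il\theta}\,Q\big(\sk(\theta)f,\sk(-\theta)f'\big)\,d\theta .
\]
Put $q=-s-\ka$ and $q'=s+\la-\ka'$. We use \eqref{eq:Bruhat} and its complex conjugate, then the Mellin--Parseval formula and Lemma \ref{lem:fe}:
\begin{align*}
&Q\big(\sk(\theta)f,\sk(-\theta)f'\big)=e^{i\pi(\eps_Y-\eps_{Y'})}y^\la\,Q\big(R\sn(x)f,R\sn(-x)f'\big)\\
&\quad=\frac{e^{i\pi(\eps_Y-\eps_{Y'})}y^\la}{2\pi i}\int_{i\R}J^Y_{ca}(s)J^{Y'}_{cd}(-s-\la)\,Z_a(q;\sn(x)w^X_p)\,Z_d(q';\sn(-x)w^{X'}_r)\,ds .
\end{align*}
Applying \eqref{eq:Bruhat} to $w^X_p$ gives $\sn(x)w^X_p=e^{ip\theta-i\pi\eps_X}R\,\sa(1/y)\,\sn(-x)w^X_p$. By Lemma \ref{lem:fe} and analytic continuation to $|\Re q|<\de_X$,
\[
Z_a(q;\sn(x)w^X_p)=e^{ip\theta-i\pi\eps_X}\,y^{-q}\sum_bJ^X_{ab}(q)\,Z_b(-q;\sn(-x)w^X_p).
\]
The same formula holds for $X'$, with $x$ and the phase reversed. All phases cancel, by \eqref{eq:eps} and $l=r-p$. Since $d\theta=2\,dx/y$, we arrive at
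\begin{equation}\label{eq:double}
S=\frac1{2\pi^2i}\sum_{b,b'}\int_\R\int y^{\ka+\ka'-1}\mathcal J_{bb'}(s)\,Z_b(-q;\sn(-x)w^X_p)\,Z_{b'}(-q';\sn(x)w^{X'}_r)\,ds\,dx,
\end{equation}
where $\mathcal J_{bb'}(s)=J^X_{ab}(q)J^{X'}_{b'd}(q')J^{Y'}_{dc}(-s-\la)J^Y_{ca}(s)$.

\emph{Step 2.} Fix $0<\eta<\min(\de_Y,\de_{Y'},\frac14)$, $\ka_1\in\hf+i\R$ and $\la_1\in i\R$. For $0\leq\Re z\leq\eta$ substitute
\[
\ka=\ka_1-\eta+z,\quad \ka'=1-\ka_1-\eta+z,\quad \la=\la_1+2z,\quad s=i\omega-z\quad(\omega\in\R).
\]
Then $q$ and $q'$ do not depend on $z$, and both have real part $\eta-\hf$. No pole of $\mathcal J$ is met, $\mathcal J=O((1+|\omega|)^{4\eta-2})$, and $|y^{\ka+\ka'-1}|\leq1$.

As a function of $x$, $Z_b(-q;\sn(-x)w^X_p)$ is the Fourier transform of $\chi_b|\xi|^{-q-1}w^X_p$. This function lies in $L^2(\R,d\xi)$, with norm independent of $\omega$, and the same holds for $X'$. By the Cauchy--Schwarz inequality \eqref{eq:double} converges absolutely. Its right hand side is continuous in the closed strip and holomorphic inside.

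The same is true of $S$. By Lemma \ref{lem:growth} its terms are $O(|m|^{-1-\eta})$, locally uniformly in $z$. The two sides agree for $\Re z=0$, so they agree at $z=\eta$.

At $z=\eta$ we have $\ka+\ka'=1$ and $q+q'=\la-1$. We integrate first over $x$. Plancherel's theorem gives
\[
2\pi\de_{bb'}\int_{\R_b}w^X_pw^{X'}_r|\xi|^{-q-q'-2}\,d\xi=2\pi\de_{bb'}V^b_\la(p,r).
\]
This proves \eqref{eq:sum} for $\Re\ka=\hf$ and $\Re\la=2\eta$.

\emph{Step 3.} By Lemma \ref{lem:growth}, and after clearing poles, the terms on the left of \eqref{eq:sum} are $O(|m|^{\gamma})$ locally uniformly, for any
\[
\gamma>\max(-\Re\la,\Re\la-1)-\de_X-\de_{X'} .
\]
So the sum is meromorphic in the stated domain, and the identity theorem finishes the proof.
\end{proof}

\subsection{Wilson functions}
The Wilson function of \cite{Gr03} is the entire function
\begin{align*}
\phi_v(u;a_1,a_2,a_3,a_4)={}&\frac{\Ga(1-a_1-a_4)}{\Ga(a_1+a_2)\Ga(a_1+a_3)\Ga(1-a_4\pm iu)\Ga(1-\tilde a_4\pm iv)}\\
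&\times\F43{a_1+iu,\,a_1-iu,\,\tilde a_1+iv,\,\tilde a_1-iv}{a_1+a_2,\,a_1+a_3,\,a_1+a_4}{1}+(a_1\leftrightarrow1-a_4),
\end{align*}
where $\tilde a_1=\hf(a_1+a_2+a_3+a_4-1)$ and $\tilde a_4=\hf(a_1-a_2-a_3+a_4+1)$.

To compare it with \eqref{eq:W}, write $k_X=\hf+iu$ and $k_{Y'}=\hf+iv$, with $u,v\in\C$, and put
\begin{align*}
(A_1,\dots,A_4)&=(k_Y,\ 1-k_Y,\ \ka+\la-1+k_{X'},\ \ka+\la-k_{X'}),\\
(B_1,\dots,B_4)&=(k_X-\ka,\ 1-k_X-\ka,\ k_{Y'}-\la,\ 1-k_{Y'}-\la),\\
\Pi(s)&=M^X_{ab}(-s-\ka)\,M^{X'}_{bd}(s+\ka+\la-1)\,M^{Y'}_{dc}(-s-\la)\,M^Y_{ca}(s).
\end{align*}
Furthermore let
\[
G_i=\prod_{h=1}^4\Ga(A_i+B_h),\qquad P_i=\prod_{h=1}^4\sin\pi(A_i+B_h),\qquad \beta_i=\hf+\ka-A_i .
\]

\begin{thm}\label{thm:Wilson}
We have
\[
\cW_{abcd}=\frac{2G_1}{\pi^2}\sum_{(i,j)=(2,3),(3,2)}\frac{G_i\,\big(\Pi(-A_i)-\Pi(-A_4)P_i/P_4\big)}{\sin\pi(A_j-A_i)\,\sin\pi(A_4-A_i)}\ \phi_v(u;1-\beta_1,\beta_j,\beta_4,\beta_i).
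\]
If a denominator vanishes identically in $(\ka,\la)$, the formula is understood as a limit in $k_{X'}$, with $\Pi$ fixed.
\end{thm}
\begin{proof}
We have $\cW=2\pi^{-4}\mathcal I(\Pi)$, where
\[
\mathcal I(\Pi)=\frac1{2\pi i}\int\Pi(s)\prod_{i=1}^4\Ga(A_i+s)\Ga(B_i-s)\,ds,\qquad\sum_i(A_i+B_i)=2 .
\]
Keeping $\Pi$ fixed, we may assume by continuity that the $A_i$ and $B_i$ are generic.

Let $\Pi_A=\prod\sin\pi(A_i+s)$ and $\Pi_B=\prod\sin\pi(B_i-s)$. The function $\Pi$ has an even number of non-constant factors, so it has period $1$. If it has at most two, then $\Pi/\Pi_A\to0$ as $\Im s\to\pm\infty$. If it has four, then \eqref{eq:eps} shows that $\Pi=\prod\sin\pi(s+u_i)$ with $\sum u_i=\sum A_i-1$, so both limits are $-1$. For $\Pi_B/\Pi_A$ both limits are $1$.

Closing the contour to the right shows that $\mathcal I(\Pi_B)=0$. So we may replace $\Pi$ by $\Pi'=\Pi-\Pi(-A_4)\Pi_B/P_4$, which vanishes at $-A_4$. Put
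\[
c_i=\Pi'(-A_i)\Big/\prod_{h\neq i}\sin\pi(A_h-A_i).
\]
The periodic function $\Pi'/\Pi_A$ has the same limit at $\pm i\infty$, so its residues in a period strip add up to zero. Thus $c_4=0$ and $c_1=-c_2-c_3$.

Now close the contour to the left, where the integrand is $O(|s|^{-2})$ away from its poles. This gives
\[
\mathcal I(\Pi')=\pi^3\sum_{i=1}^4c_iS_i=\pi^3\sum_{i=2,3}c_i(S_i-S_1),\qquad S_i=\sum_{n=0}^\infty\prod_{h=1}^4\frac{\Ga(A_i+B_h+n)}{\Ga(1+A_i-A_h+n)} .
\]
The series $S_1$ and $S_i$ are multiples of the two ${}_4F_3$-series in $\phi_v(u;1-\beta_1,\beta_j,\beta_4,\beta_i)$. By the reflection formula,
\[
S_i-S_1=\pi^{-1}\sin\pi(A_1-A_i)\,G_1G_i\,\phi_v(u;1-\beta_1,\beta_j,\beta_4,\beta_i).\qedhere
\]
\end{proof}

The reduction to two terms is an instance of the three-term relations between very-well-poised ${}_7F_6$-series, which are studied systematically by Mishev \cite{Mi}.

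\section{Racah coefficients for $\pi_1\otimes\pi_2\otimes\pi_3$}\label{sec:Racah}
\subsection{The recoupling identity}
Let $\pi_1,\pi_2,\pi_3$ be arbitrary representations, with labels $k_i$ and $\de_i=\Re k_i$. Take Clebsch-Gordan coefficients
\[
C_{12}:\pi_1\otimes\pi_2\to\si,\qquad C_{23}:\pi_2\otimes\pi_3\to\rho,\qquad C_{1\rho}:\pi_1\otimes\rho\to\tau,
\]
and define
\begin{equation}\label{eq:U}
U(p,m_3)=\sum_{m_1+m_2=p}\overline{C_{12}(m_1,m_2)}\;C_{23}(m_2,m_3)\;C_{1\rho}(m_1,m_2+m_3).
\end{equation}

\begin{prop}\label{prop:recouple}
The sum \eqref{eq:U} converges absolutely and defines an intertwiner $U:\si\otimes\pi_3\to\tau$. Moreover,
\begin{equation}\label{eq:recouple}
C_{23}(m_2,m_3)\,C_{1\rho}(m_1,m_2+m_3)=\int C_{12}(m_1,m_2)\,U(m_1+m_2,m_3)\,dC_{12}.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{eq:decay} the three factors decay with exponents $\de_\si,\de_3,\de_\tau$, up to an arbitrarily small loss. If $\si$ or $\tau$ is not tempered, the corresponding factor is square summable, and its exponent improves to $1-\de>\hf$. So the terms are $O(|m_1|^{-\gamma})$ with $\gamma>1$. The intertwining property follows by summation by parts, since the boundary terms are $O(|m_1|^{1-\gamma})$. The product of the last two factors is square summable in $m_1$, so \eqref{eq:recouple} follows from \eqref{eq:complete}.
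\end{proof}

We call $U$ the \emph{Racah coefficient}. It lies in a space of dimension at most two. When it is expanded in Clebsch-Gordan coefficients for $\si\otimes\pi_3$, identity \eqref{eq:recouple} becomes the defining relation of the Racah coefficients in \cite[\S4.1]{Gr06}. Reversing the order of the three factors replaces the recoupling operator by its adjoint. So we may assume that $\de_1\leq\de_3$.

\subsection{Explicit expressions}
Regard the six representations as the edges of a tetrahedron with vertices $\overline{C_{12}}$, $C_{23}$, $C_{1\rho}$ and $U$. There are three pairs $Z,Z'$ of opposite edges. Each pair gives a way to read the first three vertices as a chain of intertwiners
\[
T:Z'\otimes X\to Y,\qquad T^\circ:Z\otimes Y\to Y',\qquad T':Z'^\vee\otimes Y'\to X',
\]
whose contraction is $U:Z\otimes X\to X'$. The three readings are the rows of the following table.
\[
\begin{array}{cc|cccc|ccc}
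Z&Z'&X&Y&Y'&X'&T&T^\circ&T'\\ \hline
\pi_3&\pi_1^\vee&\si&\pi_2&\rho&\tau&\overline{C_{12}}&C_{23}&C_{1\rho}\\
\tau^\vee&\pi_2^\vee&\si&\pi_1&\rho^\vee&\pi_3^\vee&\overline{C_{12}}&C_{1\rho}&C_{23}\\
\si&\rho&\tau^\vee&\pi_1^\vee&\pi_2&\pi_3^\vee&C_{1\rho}&\overline{C_{12}}&C_{23}
\end{array}
\]
In each row the numbers $\eps$ can be chosen so that \eqref{eq:eps} holds. A row is \emph{admissible} if
\begin{itemize}
\item[(A1)] $X$ and $X'$ are tempered, and $\de_Z<\de_X+\de_{X'}$;
\item[(A2)] the leg $Z'$ of $T$, the leg $Z$ of $T^\circ$ and the leg $Z'^\vee$ of $T'$ are not dominant;
\item[(A3)] if $Z'$ is a discrete series with $2k_{Z'}\in\Z$, then one of $X,Y,Y',X'$ is a discrete series.
\end{itemize}
For an admissible row put $\la_0=1-k_Z$. Put $\ka_0=k_{Z'}$ if $X$ or $Y$ is a discrete series, and $\ka_0=1-k_{Z'}$ otherwise.

\begin{thm}\label{thm:main}
Let $\pi_1,\pi_2,\pi_3$ be any representations, ordered so that $\de_1\leq\de_3$. Assume that a nonzero intertwiner $\si\otimes\pi_3\to\tau$ exists, since otherwise $U=0$.
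\begin{itemize}
\item[(i)] Let $\si$ and $\tau$ be tempered. Then an admissible row exists. For any such row let $x_a,y_c,z_d$ be the coordinates of $T,T^\circ,T'$ at $\ka_0,\la_0,1-\ka_0$. Then
\begin{equation}\label{eq:main}
\sum_{a,b,c,d}x_a(\ka)\,y_c(\la)\,z_d(1-\ka)\,\cW_{abcd}(\ka,\la)\,V^b_\la(p,r)
\end{equation}
is holomorphic at $(\ka_0,\la_0)$. For $r-p\in I_Z$, its value there is the coefficient of $e_r$ in $U(e^{\la_0}_{r-p}\otimes e_p)$.
\item[(ii)] Let $\si$ be non-tempered, and normalize the adjoint of $C_{12}$ by \eqref{eq:embed}. Let $y_c$ be the coordinates of $C_{23}$ at $k_2$, with $Z=\pi_2$, and let $z_d$ be those of $C_{1\rho}$ at $k_1$, with $Z=\pi_1$. Then
\[
U(e^{k_\si}_l\otimes e_m)=\sum_{c}y_c(k_2)\,z_c(k_1)\,V^c_{k_1+k_2}(m,m+l)\,e_{m+l},
\]
where $c\in\partial\pi_3\cap\partial\rho\cap\partial\tau$ and $V^c$ goes from $\pi_3$ to $\tau$.
\item[(iii)] If $\tau$ is non-tempered, then $U=0$ for almost all tempered $\si$.
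\end{itemize}
\end{thm}

By Theorem \ref{thm:Wilson}, expression \eqref{eq:main} is a linear combination of two Wilson functions. We first prove the existence statement.

\begin{lem}\label{lem:row}
Under the hypotheses of Theorem \ref{thm:main}(i) there is an admissible row.
\end{lem}
\begin{proof}
Suppose that $\de_3<\hf$. Then $\de_1\leq\de_3<\de_\si,\de_\tau$, and $\de_\rho\geq\min(\hf,\de_2+\de_3)>\de_3$ by Proposition \ref{prop:nontemp}. So $\pi_1$ and $\pi_3$ are nowhere dominant, and $2k_1\notin\Z$. The first row is admissible.

Now let $\de_3\geq\hf$, so that $X$ and $X'$ are tempered in every row. Say that one of the first three vertices \emph{spoils} a row if its leg from the pair $Z,Z'$ is dominant. Say that the vertex $U$ spoils a row if $\de_Z\geq\de_X+\de_{X'}$. In either case the spoiling leg is a discrete series, and its $\de$ is strictly larger than that of the other two legs. So each vertex spoils at most one row.

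Suppose that the three rows are spoiled by three vertices, and consider the face that they span. At least two of them differ from $U$, and all legs of those are discrete series. So the three edges of the face are discrete series. Each of these edges enters the trilinear forms at its two endpoints with opposite signs. Hence the number of vertices at which the two face edges have equal signs is even. These are exactly the vertices that spoil through their third leg. At the vertex $U$ this uses the existence of a nonzero intertwiner.

The three third legs belong to three different rows. So if two vertices spoil through their third leg, the remaining one does too, and the number is odd. It follows that no vertex does. Then the three spoiling legs are the three edges of the face. This is impossible for the edge with the smallest $\de$.

So some row satisfies (A1) and (A2). If it violates (A3), then its $X,Y,Y',X'$ are all continuous. In the other two rows $Z$ and $Z'$ are then continuous, and those rows are admissible.
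\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By (A2) and Proposition \ref{prop:coord}, the vertices $T,T^\circ,T'$ extend to holomorphic families of tensor operators $t,t^\circ,t'$, of types $\ka,\la,1-\ka$. Consider
\[
\sum_mt(p,m)\,t^\circ(m,m+l)\,t'(m+l,r),\qquad l=r-p .
\]
By (A1), $\la_0$ lies in the strip of Theorem \ref{thm:sum}. By Lemma \ref{lem:growth} the sum converges uniformly near $(\ka_0,\la_0)$, so it is holomorphic there. By Theorem \ref{thm:sum} it equals \eqref{eq:main}.

If $Z'$ is a discrete series, then (A3) and the choice of $\ka_0$ allow us to apply the second part of Proposition \ref{prop:coord} to $T$ or to $T'$. So at $(\ka_0,\la_0)$ only terms with $m-p\in I_{Z'}$ contribute. For $l\in I_Z$ these are the terms of the contraction \eqref{eq:U}, computed in dual bases of $Z'$ and $Z'^\vee$.

(ii) Proposition \ref{prop:nontemp} gives $\de_\rho>k_2$ and $\de_\tau>k_1+k_2$. So the legs $\pi_2$ of $C_{23}$ and $\pi_1$ of $C_{1\rho}$ are not dominant, and the integrals $V^c_{k_2}$ and $V^d_{k_1}$ converge. Since $2k_1,2k_2\notin\Z$, the two vertices, extended by zero, are $\sum y_cV^c_{k_2}$ and $\sum z_dV^d_{k_1}$. By \eqref{eq:embed}, $U$ is the matrix product of these two arrays. It remains to show that
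\[
\sum_{m'\in I_\rho}V^c_\ka(m,m')\,V^d_{\ka'}(m',n)=\de_{cd}\,V^c_{\ka+\ka'}(m,n)
\]
at $(\ka,\ka')=(k_2,k_1)$. For $\Re\ka,\Re\ka'<0$ this is Parseval's identity in the Kirillov model of $\rho$. By Lemma \ref{lem:growth}(ii) both sides are holomorphic in the convex domain
\[
\Re\ka<\de_3+\de_\rho,\qquad\Re\ka'<\de_\rho+\de_\tau,\qquad\Re(\ka+\ka')<\de_3+\de_\tau,
\]
which contains $(k_2,k_1)$.

(iii) Here $\rho$ is non-tempered too, so the left hand side of \eqref{eq:recouple} is square summable for each fixed total weight. By Parseval's identity the same holds for $U$, for almost all $\si$. A nonzero $U$ would then embed $\tau$ in $\si\otimes\pi_3$. For tempered $\si$ this contradicts Proposition \ref{prop:nontemp}.
\end{proof}

\begin{rem}
If $\pi_1$ and $\pi_3$ are continuous, the first row is always admissible in case (i). If the three families $V$ that belong to $T,T^\circ,T'$ have no pole at $\ka_0,\la_0,1-\ka_0$, then all factors in \eqref{eq:main} are holomorphic, and they can be evaluated separately.
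\end{rem}

\section{A matrix-valued Wilson function transform}\label{sec:transform}
Let $\pi_1,\pi_3$ be principal series and let $\pi_2$ be arbitrary. Put $\ka=k_1$ and $\la=k_3$, and fix $\tau\in\cT_{\eps_1+\eps_2+\eps_3}$. Let $\mathcal H_\eps$ be the Hilbert space of functions
\[
f_{ab}(\si),\qquad\si\in\cT_\eps,\quad a\in\partial\pi_2\cap\partial\si,\quad b\in\partial\si\cap\partial\tau,
\]
with $\|f\|^2=\int\sum_{a,b}|f_{ab}|^2\,d\mu_\eps$. For $\si\in\cT_{\eps_1+\eps_2}$ and $\rho\in\cT_{\eps_2+\eps_3}$, let $\cW_{abcd}(\si,\rho)$ be the function \eqref{eq:W} with $(X,Y,Y',X')=(\si,\pi_2,\rho,\tau)$. The contour can be taken to be a vertical line just to the left of $i\R$.

Fix $r\in I_\tau$. For $m\in I_{\pi_2}$ and $p\in\eps_1+\eps_2+\Z$ put $n=m+r-p$ and
\[
K^{m,p}_{ab}(\si)=V^a_{1-\ka}(m,p)\,V^b_\la(p,r),\qquad L^{m,p}_{cd}(\rho)=V^c_\la(m,n)\,V^d_{1-\ka}(n,r).
\]
These functions are zero if $p\notin I_\si$, respectively $n\notin I_\rho$. On the span of the $K^{m,p}$ define
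\[
(\mathcal Gf)_{cd}(\rho)=\int\sum_{a,b}\cW_{abcd}(\si,\rho)\,f_{ab}(\si)\,d\mu_{\eps_1+\eps_2}(\si).
\]

\begin{thm}\label{thm:transform}
For every $\tau$ the operator $\mathcal G$ extends to a unitary operator $\mathcal H_{\eps_1+\eps_2}\to\mathcal H_{\eps_2+\eps_3}$. Its inverse has the complex conjugate kernel. It is the same transform with $(\ka,\la,\eps_1,\eps_3)$ replaced by $(1-\la,1-\ka,\eps_3,\eps_1)$.
\end{thm}
\begin{proof}
We have $\overline{V^a_{1-\ka}(m,p)}=V^a_\ka(p,m)$. So Propositions \ref{prop:princ} and \ref{prop:recouple} and Theorem \ref{thm:sum} give $\mathcal GK^{m,p}=L^{m,p}$.

Next we show that $V^b_\la(p,r)$ is bounded in $\si$ and $\tau$, for fixed $p$ and $r$. We have $|w^\si_p(\xi)|\leq C|\xi|^{1/3}$ for $|\xi|\leq1$, uniformly in $\si\in\cT_\eps$. For $k_\si=\hf+iu$ with $u\geq1$ this follows by writing $W$ as a sum of two Kummer series. These series are uniformly bounded, and after normalization their coefficients are $O(u^{-1/2})$. For $u\leq1$, and for the finitely many discrete series that contain the weight $p$, it follows from the expansion at $0$. The part $|\xi|\geq1$ of the integral is at most $1$ by the Cauchy--Schwarz inequality. This proves the bound.

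Apply Proposition \ref{prop:princ} twice, in the two possible orders. This gives two spectral resolutions of $\Om$ on the weight space $r$ of $\pi_1\otimes\pi_2\otimes\pi_3$. On this space $\tau$ is determined by the eigenvalue of $\Om$. Therefore
\[
\langle K^{m,p},K^{m',p'}\rangle=\langle L^{m,p},L^{m',p'}\rangle
\]
for almost all $\tau$, and in particular for all discrete series. The factor $V^a_{1-\ka}(m,p)$ is square integrable in $\si$, and $V^b_\la(p,r)$ is bounded and continuous in $\tau$. So the left hand side is continuous in $\tau$, and by symmetry so is the right hand side. Hence $\mathcal G$ is isometric for every $\tau$.

Suppose that $f$ is orthogonal to all $K^{m,p}$. For fixed $p$ the function $\sum_b\overline{f_{ab}}\,V^b_\la(p,r)$ is square integrable, so it vanishes almost everywhere by Proposition \ref{prop:princ}. By \eqref{eq:tensor}, a tensor operator with a zero column is zero. Since the $V^b_\la$ are linearly independent, $f=0$. In the same way the $L^{m,p}$ span a dense subspace, so $\mathcal G$ is unitary.

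Interchanging $\pi_1$ and $\pi_3$ shows that the transform with the stated parameters maps $L^{m,p}$ to $K^{m,p}$. Its kernel is $\overline{\cW}$, because $\overline{J_{ab}(s)}=J_{ab}(\bar s)$.
\end{proof}

\begin{rem}
If $\pi_2$ and $\tau$ are continuous, the kernel of $\mathcal G$ is a $4\times4$ matrix on the continuous spectrum. The discrete spectrum then consists of two infinite families of simple mass points.

If $\pi_2$ and $\tau$ are both discrete series, then $\mathcal G$ is scalar and $\Pi(-A_2)=\Pi(-A_4)=0$. Only one Wilson function remains in Theorem \ref{thm:Wilson}. There are no mass points when $\pi_2$ and $\tau$ have opposite signs, and infinitely many when they have the same sign. These are the two kinds of spectrum of the Wilson function transforms of type I and type II in \cite{Gr03}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BL} Z.~Benzaid and D.~A.~Lutz, \emph{Asymptotic representation of solutions of perturbed systems of linear difference equations}, Stud. Appl. Math. \textbf{77} (1987), 195--221.
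\bibitem{DI} S.~E.~Derkachev and A.~V.~Ivanov, \emph{Racah coefficients for the group $\mathrm{SL}(2,\R)$}, Zap. Nauchn. Sem. POMI \textbf{509} (2021), 99--112.
\bibitem{DS} S.~E.~Derkachov and V.~P.~Spiridonov, \emph{On the $6j$-symbols for $\mathrm{SL}(2,\C)$ group}, arXiv:1711.07073.
\bibitem{GR} I.~S.~Gradshteyn and I.~M.~Ryzhik, \emph{Table of Integrals, Series, and Products}, Academic Press.
\bibitem{GrL} W.~Groenevelt, \emph{Laguerre functions and representations of $\su(1,1)$}, arXiv:math/0302342.
\bibitem{Gr03} W.~Groenevelt, \emph{The Wilson function transform}, arXiv:math/0306424.
\bibitem{Gr06} W.~Groenevelt, \emph{Wilson function transforms related to Racah coefficients}, arXiv:math/0501511.
\bibitem{GKR} W.~Groenevelt, E.~Koelink and H.~Rosengren, \emph{Continuous Hahn functions as Clebsch-Gordan coefficients}, in: Theory and Applications of Special Functions, Springer, 2005.
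\bibitem{Is} R.~S.~Ismagilov, \emph{Racah operators for principal series of representations of the group $\mathrm{SL}(2,\C)$}, Sb. Math. \textbf{198} (2007), 369--381.
\bibitem{Ja} H.~Jacquet, \emph{Automorphic Forms on $\mathrm{GL}(2)$, Part II}, Lecture Notes in Math. 278, Springer, 1972.
\bibitem{JL} H.~Jacquet and R.~P.~Langlands, \emph{Automorphic Forms on $\mathrm{GL}(2)$}, Lecture Notes in Math. 114, Springer, 1970.
\bibitem{Mi} I.~D.~Mishev, \emph{Coxeter group actions on Saalsch\"utzian ${}_4F_3(1)$ series and very-well-poised ${}_7F_6(1)$ series}, J. Math. Anal. Appl. \textbf{385} (2012).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}.
\bibitem{Pu} L.~Puk\'anszky, \emph{On the Kronecker products of irreducible representations of the $2\times2$ real unimodular group, I}, Trans. Amer. Math. Soc. \textbf{100} (1961), 116--152.
\bibitem{Re} J.~Repka, \emph{Tensor products of unitary representations of $\mathrm{SL}_2(\R)$}, Amer. J. Math. \textbf{100} (1978), 747--774.
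\bibitem{TO} G.~Tomasini and B.~{\O}rsted, \emph{Unitary representations of the universal cover of $\mathrm{SU}(1,1)$ and tensor products}, arXiv:1102.0374.
\bibitem{VW} A.~Venkatesh and X.~G.~Wang, \emph{The tetrahedral (or $6j$) symbol}, arXiv:2602.14908.
\bibitem{VK} N.~Ja.~Vilenkin and A.~U.~Klimyk, \emph{Representation of Lie Groups and Special Functions}, Vol.~1, Kluwer, 1991.
\bibitem{Wi} J.~Wimp, \emph{A class of integral transforms}, Proc. Edinburgh Math. Soc. \textbf{14} (1964), 33--40.
\bibitem{Zh} P.~Zhang, \emph{Morse potential, contour integrals, and Asian options}, arXiv:1010.3820.
\end{thebibliography}

\end{document}
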